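\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=3.3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

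\title{Limit shapes and front fluctuations\\ in non-monotone population models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Birkner, Callegaro and \v{C}ern\'y established a linear spreading speed for
  a class of non-monotone particle systems on $\Z$. Under weaker assumptions,
  we show that the front also obeys a functional central limit theorem with
  strictly positive variance, and that the configuration seen from the front
  converges exponentially fast. Our assumptions cover the branching
  annihilating random walk of large range for every offspring mean $\mu>1$.
  We then prove a shape theorem in every dimension for a class of cancellative
  systems, valid whenever they survive. The branching annihilating random walk
  belongs to this class for all $\mu\le2$ and all ranges.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

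This paper concerns the spread of a population into empty space when the
dynamics is not monotone, so that adding particles may result in fewer
particles later. Birkner, Callegaro and \v{C}ern\'y \cite{BCC26} recently proved
that a class of such systems on $\Z$ has a deterministic speed. They verified
their assumptions for the branching annihilating random walk (BARW) of
\cite{BCC24} with offspring mean $\mu\in(1,e^2)$ and large range. They
conjectured that the front has Gaussian fluctuations, asked whether the
configuration near the front converges in law, and left higher dimensions open.
We prove the conjecture and the convergence under weaker assumptions, remove the
restriction $\mu<e^2$, and obtain a shape theorem in all dimensions for a class
of models containing the BARW with $\mu\le2$.

For monotone models, shape theorems are obtained from subadditivity
\cite{Ric73,Ham74,DG82}. The block construction of Bezuidenhout and Grimmett
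\cite{BG90} extends them to the whole supercritical phase of the contact
process. In one dimension, the central limit theorem for the edge goes back to
Galves and Presutti \cite{GP87} and Kuczek \cite{Kuc89}.

Without monotonicity, most results concern particular models. The front of the
East model was analysed by coupling the configurations behind it
\cite{Blo13,GLM15}. Mountford, Santos, Terra and Vares \cite{MSTV26} proved a
functional central limit theorem and convergence seen from the edge for the
contact process with temporary immunity, using infection paths that shield the
front from its past. In higher dimensions, Kesten and Sidoravicius \cite{KS08}
proved a shape theorem for an infection model, and Maillard and Penington
\cite{MP24} described the shape of a branching random walk with weak competition
up to a small error. We know of no earlier shape theorem for the BARW in
dimension $d\ge2$.

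\medskip

We begin with the one-dimensional setting. Let $E$ be a standard Borel space
with a distinguished element $0$, and let $(\eta_n)_{n\ge0}$ take values in
$E^\Z$. A site in a state other than $0$ is said to carry a particle. Shifts are
denoted by $\theta_y\zeta=\zeta(y+\cdot)$. The first assumption is the same as
in \cite{BCC26}.

\begin{assumption}\label{ass:flow}
  There are $R\in\N$, a measurable function $f$ and i.i.d.\ uniform variables
  $U(x,n)$ in $(0,1)$ such that
  \[
    \eta_{n+1}(x)=f\big((\eta_n(x+y),U(x+y,n+1))_{|y|\le R}\big),
  \]
  and $\eta_{n+1}(x)=0$ whenever $\eta_n$ vanishes on $[x-R,x+R]$.
\end{assumption}

Fix $b\in\N$ and a measurable set $G$ of `good' configurations, each of which
has a particle in $[-b,\infty)$. We write
\[
  \zeta\sim_y\zeta'\qquad\text{if}\qquad
  \theta_y\zeta,\ \theta_y\zeta'\in G\quad\text{and}\quad
  \zeta=\zeta'\text{ on }[y-b,\infty).
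\]
The second assumption says that this relation percolates in a frame moving at
some speed $w/T$. Here $p_c$ is the critical value of oriented site percolation
with steps $-1,0,1$.

\begin{assumption}\label{ass:shield}
  There are $L,T\in\N$, $w\in\N_0$ and $p>p_c$ with the following property. Let
  $\eta,\eta'$ be driven by the same $U$, and let $Z\subset\Z$ be a finite set
  with $\eta_0\sim_{iL}\eta'_0$ for all $i\in Z$. Then the indicators of
  \begin{equation}\label{eq:success}
    \big\{\eta_T\sim_{(i+e)L+w}\eta'_T\ \text{ for }e=-1,0,1\big\},
    \qquad i\in Z,
  \end{equation}
  stochastically dominate i.i.d.\ Bernoulli$(p)$ variables.
\end{assumption}

The third assumption allows the relation to be created at the front.

\begin{assumption}\label{ass:tip}
  There are $t_0\in\N$ and $\eps_0>0$ such that any two processes whose initial
  rightmost particles lie in $\{-1,0\}$ can be coupled so that
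  $\P(\eta_{t_0}\sim_0\eta'_{t_0})\ge\eps_0$.
\end{assumption}

Let $M_n$ be the position of the rightmost particle of $\eta_n$, let
$\tau_{\rm hit}(x)=\inf\{n:M_n\ge x\}$, and let $\bar\P_\zeta$ be the law of the
process started from $\zeta$ and conditioned to survive forever.

\begin{theorem}\label{thm:front}
  Under Assumptions~\ref{ass:flow}--\ref{ass:tip} there are
  $v,\sigma,c,C\in(0,\infty)$ and a probability measure $\pi$ on $E^\Z$ such that
  every $\zeta$ with rightmost particle at $0$ survives with positive
  probability, and under $\bar\P_\zeta$:
  \begin{enumerate}
    \item $M_n/n\to v$ and $x/\tau_{\rm hit}(x)\to v$ almost surely;
    \item $\big((M_{\lfloor nt\rfloor}-vnt)/(\sigma\sqrt n)\big)_{t\in[0,1]}$
    converges in law to standard Brownian motion;
    \item the law of $\theta_{M_n}\eta_n$ and the measure $\pi$, both restricted
    to $[-cn,\infty)$, are at total variation distance at most $Ce^{-cn}$.
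  \end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
  The assumptions of \cite{BCC26} imply ours, with $w=0$. (We make explicit that
  $E$ is standard Borel, so that conditional laws exist.) In their notation, take
  $G=G^\eta_{\rm loc}(0)$, $L=L_{\rm bl}$, $T=T_{\rm bl}$ and $b=2L$. By their
  Assumption~2(a), good configurations have a particle in $[-R,R]$. Suppose that
  $\eta_0\sim_0\eta_0'$ and that the block at the origin is good. Their 2(d) and
  the finite range give agreement on $[-L/2,\infty)$ up to time $T$. Their 2(c)
  extends it to $[-3L,\infty)$ at time $T$. With their 2(b), this is the event
  \eqref{eq:success}, and their Assumption~3 gives the domination. Their
  Assumption~5 implies our Assumption~\ref{ass:tip}, and their Assumption~4 is
  not needed. Thus part~(a) contains \cite[Theorem~1.1]{BCC26}, and parts (b),
  (c) settle the two questions in \cite[Section~8.3]{BCC26}.
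\end{remark}

Unlike the assumptions of \cite{BCC26}, Assumption~\ref{ass:shield} does not
require the bulk of the population to forget its initial state. It is enough
that the front outruns the influence of the bulk. This is useful for the BARW,
which we now define on $\Z^d$.

Let $|\cdot|$ be the supremum norm, let $B_r(x)$ be the closed ball of $\Z^d$
with centre $x$ and radius $r$, and put $B_r=B_r(0)$ and $V=|B_R|$. We identify
configurations in $\{0,1\}^{\Z^d}$ with subsets of $\Z^d$. In each generation,
every particle is replaced by a Poisson$(\mu)$ number of children, placed
independently and uniformly within distance $R$, and children that share a site
are killed. Equivalently,
\begin{equation}\label{eq:barw}
  \eta_{n+1}(x)=\ind\{U(x,n+1)\le\varphi(\delta_n(x))\},\quad
  \varphi(u)=\mu ue^{-\mu u},\quad
  \delta_n(x)=\frac{|\eta_n\cap B_R(x)|}{V}.
\end{equation}
For $\mu>1$ and large $R$ the process survives with positive probability
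\cite[Theorem~1.3]{BCC24}. Ergodicity of the bulk is proved there only for
$\mu<e^2$, and for $\mu>e^2$ the map $\varphi$ has no attractive fixed point.

\begin{definition}\label{def:shape}
  Let $\mathcal S\subset\R^d$ be compact and convex, with $0$ in its interior. A
  process has \emph{limit shape} $\mathcal S$ if there is $C_0<\infty$ such that,
  for every finite initial set and every $\eps\in(0,1)$, almost surely on
  survival, for all large $n$:
  \begin{enumerate}
    \item $\eta_n\subset(1+\eps)n\mathcal S$;
    \item $\eta_n\cap B_{C_0\log n}(x)\ne\emptyset$ for every
    $x\in(1-\eps)n\mathcal S\cap\Z^d$.
  \end{enumerate}
\end{definition}

\begin{theorem}\label{thm:barw}
  Let $d=1$. For every $\mu>1$ there is $R_0(\mu)$ such that, for
  $R\ge R_0(\mu)$, the BARW satisfies Assumptions~\ref{ass:flow}--\ref{ass:tip}
  and has limit shape $[-v,v]$.
\end{theorem}

Our result in higher dimensions uses a different kind of assumption.

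\begin{assumption}\label{ass:canc}
  Given $\eta_n\subset\Z^d$, the sites $x$ belong to $\eta_{n+1}$ independently,
  with probabilities $\phi((\eta_n-x)\cap B_R)$. The function $\phi$ is invariant
  under permutations and reflections of the coordinates, and
  $0<\phi(\zeta)\le\frac12$ for $\zeta\ne\emptyset$. Moreover, for some random
  subset $S$ of $B_R$,
  \begin{equation}\label{eq:parity}
    \phi(\zeta)=\P(|\zeta\cap S|\text{ is odd})\qquad
    \text{for all }\zeta\subset B_R.
  \end{equation}
\end{assumption}

Condition \eqref{eq:parity} makes the system cancellative in the sense of
Griffeath \cite{Gri79}. Such systems need not be monotone.

\begin{theorem}\label{thm:shape}
  Let $d\ge1$ and let Assumption~\ref{ass:canc} hold. Then either the process
  dies out almost surely from every finite set, or it survives with positive
  probability from every non-empty finite set and has a limit shape.
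\end{theorem}

The annihilation rule of the BARW is not a parity rule. Nevertheless, we show in
Lemma~\ref{lem:fourier} that it has the representation \eqref{eq:parity} in the
following range. This also gives, in that range, a duality of the kind asked for
in \cite{BCC24}.

\begin{corollary}\label{cor:barw}
  Let $d,R\ge1$ and $V(1-e^{-\mu/V})\le2$, which holds in particular for all
  $\mu\le2$. If the BARW survives with positive probability from some finite set,
  then it has a limit shape. This is the case for every $d$, every
  $\mu\in(1,2]$ and all large $R$.
\end{corollary}

We do not obtain a shape theorem for the BARW in dimension $d\ge2$ outside this
range of $\mu$; see Section~\ref{sec:outlook}.

\paragraph{Organisation of the paper.}
Section~\ref{sec:perc} collects consequences of a comparison with oriented
percolation. Section~\ref{sec:front} proves Theorem~\ref{thm:front} by turning
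the shifted coupling of \cite{BCC26} into a mixing estimate. Section~\ref{sec:barw}
proves Theorem~\ref{thm:barw}, by showing that discrepancies in the populated
region travel more slowly than the front. Section~\ref{sec:shape} proves
Theorem~\ref{thm:shape} and Corollary~\ref{cor:barw}. Its main observation is
that the process is a thinning of another chain whose hitting probabilities are
monotone. Section~\ref{sec:outlook} lists the remaining questions.

\paragraph{Additional notation.}
Constants $c,C\in(0,\infty)$ depend on the model and may change between lines.
The $\sigma$-algebra $\mathcal F_n$ contains all randomness up to time $n$. A
\emph{$k$-seed} is a ball $B_k(y)$ all of whose sites are occupied.

\section{Linear growth from oriented percolation}\label{sec:perc}

\subsection{Percolation estimates}

Declare the sites of $\Z^d\times\N_0$ open independently with probability $p$.
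Let $W_0^A=A$ and $W^A_{j+1}=\{z\in W^A_j:(z,j)\text{ is open}\}+B_1$, and let
$\tau^A$ be the first $j$ with $W_j^A=\emptyset$. We omit the superscript when
$A=\{0\}$. Above the critical value $p_c$ we have $\P(\tau=\infty)>0$ and
\begin{equation}\label{eq:perc}
  \begin{gathered}
    \P(\tau^A<\infty)\le Ce^{-c|A|},\qquad \P(j<\tau<\infty)\le Ce^{-cj},\\
    \P\big(\tau=\infty,\ W_j\cap B_{cj}\ne W_j^{\Z^d}\cap B_{cj}\big)\le Ce^{-cj}.
  \end{gathered}
\end{equation}
These estimates are standard; see \cite{Dur84,DG82,Lig99,GM14} and
\cite[Lemma~2.1]{BCC26}. For $d\ge2$ we only need them for $p$ close to $1$.
Reversing time gives
$\P(W_j^{\Z^d}\cap A'=\emptyset)=\P(W_j^{A'+B_1}=\emptyset)\le Ce^{-c|A'|}$.
Together with \eqref{eq:perc} and a union bound over the points of $A$, this
yields
\begin{equation}\label{eq:connect}
  \P(W^A_j\cap A'=\emptyset)\le Ce^{-c\min(|A|,|A'|,j)}
  \qquad\text{for }A,A'\subset B_{cj},
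\end{equation}
and, when $d=1$,
\begin{equation}\label{eq:edges}
  \P\big(\tau=\infty,\ \max W_j<cj\text{ or }\min W_j>-cj\big)\le Ce^{-cj}.
\end{equation}

We also use the theorem of Liggett, Schonmann and Stacey \cite{LSS97}. For given
$K$ and $p<1$, a $K$-dependent family of events on a lattice dominates i.i.d.\
Bernoulli$(p)$ variables, provided that each event has probability close enough
to $1$.

\subsection{Filling the occupied region}

In the rest of this section, $(\xi_n)$ is a translation invariant Markov chain
on finite subsets of $\Z^d$ with $\xi_{n+1}\subset\xi_n+B_R$. We assume the
following two properties, for every initial set.
\begin{enumerate}
  \item[(S)] Let $\beta_k=e^{-Ck^{d+1}}$ with a suitable $C$. If the points of
  $Y\subset\xi_0$ have mutual distances larger than $2k$, then the indicators of
  $\{B_k(y)\subset\xi_k\}$, $y\in Y$, dominate i.i.d.\ Bernoulli$(\beta_k)$
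  variables.
  \item[(P)] There are $k_*,H_*,T_*\in\N$ and $p>p_c$ such that, if
  $H_*A+B_{k_*}\subset\xi_0$, then for all $j$ and all finite $A'$,
  \[
    \P\big(\xi_{jT_*}\cap(H_*A'+B_{k_*})=\emptyset\big)
    \le\P(W_j^A\cap A'=\emptyset).
  \]
\end{enumerate}
Any $r$ particles contain a set $Y$ as in (S) with $|Y|\ge r/(4k+1)^d$.

\begin{lemma}\label{lem:growth}
  There is $c_0\in(0,1)$ such that, for $1\le r\le n$ and $x\in B_{c_0n}$,
  \[
    \P(\xi_n\cap B_r(x)=\emptyset)
    \le C\exp\big(-c\min(r,|\xi_0\cap B_{c_0n}|)\big).
  \]
  In particular, the probability of extinction is at most $Ce^{-c|\xi_0|}$.
\end{lemma}

\begin{proof}
  Adjusting the constants, we may assume that $r$ is large and $r\le c_0n$. Put
  $N=|\xi_0\cap B_{c_0n}|$ and $t=k_*+H_*$. By (S) with $k=t$, except with
  probability $Ce^{-cN}$, there is a set $A$ with $|A|\ge cN$,
  $H_*A\subset B_{c_0n+H_*}$ and $H_*A+B_{k_*}\subset\xi_t$. Let $j$ be minimal
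  with $t+jT_*\ge n$, and let $A'=\{z:|H_*z-x|\le r/2\}$. A particle in
  $H_*A'+B_{k_*}$ at time $t+jT_*$ forces a particle in
  $B_{r/2+k_*+RT_*}(x)\subset B_r(x)$ at time $n$. For small $c_0$, the first
  claim now follows from (P) and \eqref{eq:connect}. For the second, let
  $r=n\to\infty$.
\end{proof}

The next lemma says that particles are rarely isolated. Its proof follows the
idea of \cite[Lemma~3.1]{BCC26}.

\begin{lemma}\label{lem:alone}
  There is $C_1$ such that, for all $\xi_0$, $x$, $r\in\N$ and $n\ge C_1r^2$,
  \[
    \P\big(x\in\xi_n,\ |\xi_n\cap B_{C_1r^2}(x)|<r\big)\le Ce^{-cr}.
  \]
\end{lemma}

\begin{proof}
  Fix $k$ so large that the bound in Lemma~\ref{lem:growth} is at most $1/4$ when
  $r=k$, $c_0n\ge k$ and $\xi_0\supset B_k$. Choose an integer $C_2$ such that
  $B_{c_0(C_2r-k)}$ contains $2r$ disjoint balls of radius $k$, for all $r$.
  Suppose that $y\in\xi_s$. By (S) and Markov's inequality for the number of
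  missed balls, with conditional probability at least $\beta_k/2$,
  \begin{equation}\label{eq:trial}
    |\xi_{s+C_2r}\cap B_{C_2r}(y)|\ge r.
  \end{equation}

  Let $K\ge2C_2$ be a large integer and put $s_i=n-Kr^2+iC_2r$ for $0\le i<r$. At
  each time $s_i$, pick a particle $y$ in $B_{KRr^2}(x)$, if there is one, and
  test \eqref{eq:trial}. If $x\in\xi_n$, then all $r$ tests take place. The
  probability that they all take place and fail is at most $(1-\beta_k/2)^r$. The
  first success occurs at a stopping time not later than $n-Kr^2/2$. Applying
  Lemma~\ref{lem:growth} at that time, we see that $\xi_n$ meets each of $r$
  disjoint balls of radius $r$ in $B_{4r^2}(y)$, except with probability
  $Cre^{-cr}$. Take $C_1=KR+4$.
\end{proof}

\begin{lemma}\label{lem:holes}
  There is $C_0$ such that, for every $\eps\in(0,1)$, almost surely for all large
  $n$ the following holds. If $n^{3/4}\le t\le(1-\eps)n$, $y\in\xi_t$ and
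  $|x-y|\le c_0\eps n$, then $\xi_n\cap B_{C_0\log n}(x)\ne\emptyset$.
\end{lemma}

\begin{proof}
  Fix $(t,y,x)$. Apply Lemma~\ref{lem:alone} at $(y,t)$ with
  $r=\lceil n^{1/4}\rceil$, and then Lemma~\ref{lem:growth} from time $t$. The
  probability of a violation is at most $Ce^{-cn^{1/4}}+Cn^{-cC_0}$. There are
  $O(n^{2d+1})$ relevant triples, so the Borel--Cantelli lemma applies when $C_0$
  is large.
\end{proof}

\section{Proof of Theorem~\ref{thm:front}}\label{sec:front}

We first remove extinction. If the configuration becomes empty at time $n$, we
\emph{restart} it from one particle of a fixed type at $M_{n-1}$. In this
section $\P_\zeta$ is the law of the modified process, so that $\bar\P_\zeta$ is
$\P_\zeta$ conditioned on the absence of restarts. Put $X_n=\theta_{M_n}\eta_n$
and $\Delta_n=M_n-M_{n-1}$. Then $(X_n,\Delta_n)$ is a Markov chain whose
transition law depends only on $X_{n-1}$. All constants below are uniform in the
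initial configurations.

\subsection{Coupling the fronts}

The construction in the next proof is a moving-frame version of the shifted
coupling in \cite[Section~4.1]{BCC26}. Let $q=\eps_0\P(\tau=\infty)>0$.

\begin{proposition}\label{prop:couple}
  Any two processes can be coupled so that, for every $n\ge1$, outside an event
  of probability at most $Ce^{-cn}$, the following hold for all $t\ge n$: neither
  process is restarted at time $t$, and
  \[
    \Delta_t=\Delta'_t,\qquad|\Delta_t|\le Ct,\qquad
    X_t=X_t'\text{ on }[-cn,\infty).
  \]
  Moreover, $\P_\zeta(\text{no restart})\ge q$, and $\liminf M_n/n>0$ almost
  surely.
\end{proposition}

\begin{proof}
  We make successive attempts, each consisting of two steps.

  \textbf{Step 1.} Translate each process so that its rightmost particle is at
  $0$, and couple their noises for $t_0$ steps as in Assumption~\ref{ass:tip}.
  The coupling can be chosen measurably in the two configurations: take a maximal
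  coupling of the images of the two unmodified processes at time $t_0$ under the
  map that returns $\zeta|_{[-b,\infty)}$ if $\zeta\in G$, and a cemetery symbol
  otherwise. If the unmodified processes do not satisfy $\sim_0$ after these
  $t_0$ steps, begin a new attempt.

  \textbf{Step 2.} Otherwise, drive the translated processes by the same noise.
  Let $s_j$ be the time $jT$ steps after the start of Step~2. Using
  Assumption~\ref{ass:shield} level by level, with extra randomisation, we
  construct a percolation process $(W_j)$ such that
  \begin{equation}\label{eq:wet}
    \eta_{s_j}\sim_{iL+jw}\eta'_{s_j}\qquad\text{for all }i\in W_j.
  \end{equation}
  It is independent of the past before Step~2, and $W_j$ is independent of the
  noise after time $s_j$. When $W_j$ becomes empty, begin a new attempt.

  Given the past, an attempt lasts forever with probability at least $q$, and
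  such an attempt contains no restart. This proves the bound on the probability
  of no restart. By \eqref{eq:perc}, the duration $D$ of an attempt satisfies
  $\E[e^{\lambda D};D<\infty\mid\text{past}]\le1-q/2$ for some $\lambda>0$. Hence
  the starting time $\Theta$ of the final attempt satisfies
  $\P(\Theta>n)\le Ce^{-cn}$. Given $\Theta$, the percolation process of that
  attempt has the law of $(W_j)$ conditioned on survival.

  We now use the coordinates of the final attempt. Let $s_j\le t\le s_{j+1}$. By
  \eqref{eq:wet} and the finite range, $\eta_t$ and $\eta_t'$ agree on
  $[L\min W_j+jw-b+RT,\infty)$. Since good configurations have a particle in
  $[-b,\infty)$, we also have
  \begin{equation}\label{eq:tiplower}
    M_t\ge M_{s_{j+1}}-RT\ge L\max W_{j+1}+jw-b-RT.
  \end{equation}
  As $\min W_j\le\min W_{j+1}+1$, the region of agreement extends at least
  $L(\max W_{j+1}-\min W_{j+1})-C$ to the left of $M_t$. When this quantity is
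  non-negative, $M_t=M'_t$. The claims on agreement follow from \eqref{eq:edges}
  and the tail of $\Theta$.

  Finally, \eqref{eq:tiplower} and the finite range give
  $|M_t|\le C(t-\Theta+1)$ for $t\ge\Theta$, so $|\Delta_t|\le Ct$ for
  $t>\Theta$. Since $w\ge0$, \eqref{eq:tiplower} and \eqref{eq:edges} give
  $\liminf M_n/n>0$.
\end{proof}

\subsection{The stationary increments}

Let $\Xi_{n,r}=\big(X_n|_{[-r,\infty)},(\Delta_{n+i})_{i\ge1}\big)$. By
Proposition~\ref{prop:couple} and the Markov property at time $m$, the laws of
$\Xi_{n,r}$ under $\P_\zeta$ and of $\Xi_{n+m,r}$ under $\P_{\zeta'}$ are at total
variation distance at most $Ce^{-cn}$ when $r\le cn$. So there are limit laws
$\pi_r$, independent of $\zeta$, with
\begin{equation}\label{eq:tv}
  \|\P_\zeta(\Xi_{n,r}\in\cdot)-\pi_r\|_{\rm TV}\le Ce^{-cn}
  \qquad\text{for }r\le cn.
\end{equation}
They are consistent in $r$. Their first marginals define $\pi$, by Kolmogorov's
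extension theorem. Their second marginal is the law of a stationary sequence
$(\Delta_i^*)_{i\ge1}$.

The Markov property at time $n-\ell$ and Proposition~\ref{prop:couple} give
$\P_\zeta(|\Delta_n|>C\ell)\le Ce^{-c\ell}$ for $1\le\ell\le n$. Thus
$\Delta_1^*$ has exponential tails. Next let $A\in\sigma(\Delta^*_i:i\le m)$ and
$A'\in\sigma(\Delta^*_i:i>m+n)$. Apply the Markov property and \eqref{eq:tv} to
the corresponding events for $(\Delta_{N+i})_{i\ge1}$, and let $N\to\infty$. This
gives
\[
  |\P(A\cap A')-\P(A)\P(A')|\le Ce^{-cn}\P(A),
\]
so the sequence is uniformly mixing at an exponential rate.

Put $v=\E\Delta_1^*$ and $S_n=\Delta_1^*+\dots+\Delta_n^*$. The ergodic theorem
gives $S_n/n\to v$ almost surely. We use the following facts from
\cite[Section~20, Lemma~1 and Theorem~20.1]{Bil68}. For a square integrable
stationary sequence that is uniformly mixing at an exponential rate, the
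covariances decay exponentially, so that
\begin{equation}\label{eq:var}
  \Var S_n=n\sigma^2+O(1)\qquad\text{for some }\sigma\ge0.
\end{equation}
If $\sigma>0$, the functional central limit theorem holds.

\begin{lemma}\label{lem:sigma}
  We have $\sigma>0$.
\end{lemma}

\begin{proof}
  Fix $u\in(0,2\pi)$ and let $\kappa(n)=\sup_\zeta|\E_\zeta e^{iuM_n}|$. By the
  Markov property, $\kappa$ is non-increasing. We first show that its limit is
  $0$.

  Let $\zeta$ have its rightmost particle at $0$, and let $\zeta'=\theta_1\zeta$.
  Then $M'_n+1$ has the same law as $M_n$. Make one attempt as in
  Proposition~\ref{prop:couple}, but without translating the processes.
  Assumption~\ref{ass:tip} allows this. Use the same noise for both processes at
  all times after $t_0$. Let $m=t_0+jT$ and $n=t_0+j'T$ with $j'>j$. Let
  $A\in\mathcal F_m$ be the event that Step~1 succeeds and $W_j\ne\emptyset$.
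  Then $\P(A)\ge q$, and \eqref{eq:wet} and \eqref{eq:perc} give
  $\P(A,M_n\ne M_n')\le Ce^{-cj}$.

  In the identity $2\E_\zeta e^{iuM_n}=\E[e^{iuM_n}+e^{iu}e^{iuM'_n}]$, condition
  on $\mathcal F_m$. On $A^c$ the conditional expectation has modulus at most
  $2\kappa(n-m)$. On $A$ its modulus is at most
  $|1+e^{iu}|\kappa(n-m)+2\P(M_n\ne M'_n\mid\mathcal F_m)$. Therefore
  \[
    2\kappa(n)\le\big(2-q(2-|1+e^{iu}|)\big)\kappa(n-m)+Ce^{-cj}.
  \]
  Letting $j'\to\infty$ and then $j\to\infty$ shows that $\kappa(n)\to0$.

  By \eqref{eq:tv} and the Markov property, $|\E e^{iuS_n}|\le\kappa(n)\to0$. If
  $\sigma$ were $0$, then \eqref{eq:var} would give $|\E e^{iuS_n}|\ge1-Cu^2$ for
  all $n$. This is a contradiction for small $u$.
\end{proof}

\subsection{Conditioning on survival}

\begin{proof}[Proof of Theorem~\ref{thm:front}]
  Let $N_m$ be the event that there is no restart up to time $m$. By
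  Proposition~\ref{prop:couple}, $\P_\zeta(N_\infty)\ge q$ and
  $\P_\zeta(N_m\setminus N_\infty)\le Ce^{-cm}$. Take $m=\lfloor n/2\rfloor$ and
  apply \eqref{eq:tv} after time $m$. For $r\le c(n-m)$ and any measurable set
  $A$,
  \[
    \P_\zeta(N_\infty,\ \Xi_{n,r}\in A)=\P_\zeta(N_\infty)\pi_r(A)+O(e^{-cn}).
  \]
  So \eqref{eq:tv} also holds under $\bar\P_\zeta$, with other constants. This
  proves~(c).

  In particular, under $\bar\P_\zeta$ the sequence $(\Delta_{m+i})_{i\ge1}$ can be
  coupled to coincide with $(\Delta^*_i)_{i\ge1}$, except with probability
  $Ce^{-cm}$. The first $m$ increments are finite and affect neither the law of
  large numbers nor the functional limit. Letting $m\to\infty$ proves (b) and
  $M_n/n\to v$. Proposition~\ref{prop:couple} gives $v>0$, and then
  $x/\tau_{\rm hit}(x)\to v$ follows.
\end{proof}

\section{Application to branching annihilating random walk}\label{sec:barw}

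Here we prove Theorem~\ref{thm:barw}. The speed of the front is governed by the
slope $\mu$ of $\varphi$ at $0$. The spread of discrepancies in the populated
region is governed by $|\varphi'|$ at positive densities, which is strictly
smaller. We choose a frame whose speed lies between the two. In this section,
constants depend on $\mu$ but not on $R$, and $R$ is large.

Fix $a>0$ with $2a<\min(\varphi(1),\mu^{-1}\log\mu)$, and let
$\psi=\min(\varphi,2a)$. On $[0,1]$ this function is non-decreasing and
$\mu$-Lipschitz, with $\psi(u)>u$ on $(0,2a)$ and $\psi(2a)=2a$. Since
$|\varphi'(u)|=\mu|1-\mu u|e^{-\mu u}<\mu$ for $u>0$, there is $\mu'\in(1,\mu)$
with
\begin{equation}\label{eq:lip}
  |\varphi'|\le\mu'\quad\text{on }[a,1].
\end{equation}
Let $I(s)=\sup_{\vartheta>0}\{\vartheta s-\log(\sinh\vartheta/\vartheta)\}$ be the
Cram\'er function of the uniform law on $[-1,1]$. It increases continuously from
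$0$ to $\infty$ on $[0,1)$. So we can fix $0<s'<s<s_1<1$ with
\begin{equation}\label{eq:speeds}
  \log\mu'<I(s')<I(s_1)<\log\mu.
\end{equation}

\subsection{Spreading of the density}

The comparison with a monotone function below $\varphi$ is taken from
\cite{BCC24}. The deterministic part of the next proof is a simple case of
Weinberger's spreading theorem \cite{Wei82}.

\begin{lemma}\label{lem:density}
  There is $m_0\in\N$ such that the following holds for large $R$. If
  $\delta_0\ge a$ on $B_R$, then with probability at least $1-Ce^{-cR}$ we have
  $\delta_1(0)\ge a$, and $\delta_n\ge a$ on $B_{(sn+2)R}$ for all
  $m_0\le n<2m_0$.
\end{lemma}

\begin{proof}
  Define functions on $\R$ by $u_0=a\ind_{[-1,1]}$ and
  $u_{n+1}(x)=\frac12\int_{x-1}^{x+1}\psi(u_n(y))\,dy$. Then $u_1(0)=\psi(a)>a$.
  We claim that, for some $m_0$,
  \begin{equation}\label{eq:det}
    u_n\ge3a/2\quad\text{on }[-sn-2,sn+2]\qquad\text{for all }n\ge m_0.
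  \end{equation}

  Choose $\mu_1<\mu$ with $\log\mu_1>I(s_1)$, and $\eps_1>0$ with
  $\psi(u)\ge\mu_1u$ on $[0,\eps_1]$. Let $\Sigma_m$ be a sum of $m$ independent
  uniform variables on $[-1,1]$. Its density is symmetric and unimodal. By
  Cram\'er's theorem we can therefore fix $m$ such that, for all
  $|x|\le s_1m+1$,
  \[
    \mu_1^m\,\P(|\Sigma_m-x|\le1)\ge\mu_1^m\,\P(\Sigma_m\ge s_1m)/m\ge1.
  \]
  Put $\eps=\min(a,\eps_1\mu_1^{-m})$. Comparison with the linear recursion shows
  that $u_n\ge\eps$ on $[y-1,y+1]$ implies $u_{n+m}\ge\eps$ on
  $[y-s_1m-1,y+s_1m+1]$. Hence $u_{jm}\ge\eps$ on $[-js_1m-1,js_1m+1]$ for all $j$.
  After $i$ further steps, the solution is at least $\psi^{\circ i}(\eps)$ on this
  interval shortened by $i$ at both ends. Since $\psi^{\circ i}(\eps)\uparrow2a$
  and $s<s_1$, the claim follows.

  Now suppose that $\delta_n\ge u_n(\cdot/R)-\eps'$ everywhere, for some
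  $n<2m_0$ and $\eps'>0$. Uniformly in $x$,
  \[
    \E[\delta_{n+1}(x)\mid\mathcal F_n]
    \ge V^{-1}\sum_{y\in B_R(x)}\psi(\delta_n(y))
    \ge u_{n+1}(x/R)-\mu\eps'-o(1)
  \]
  as $R\to\infty$, where $o(1)$ is the error of a Riemann sum. Apply Hoeffding's
  inequality at the $O(R)$ sites where $u_{n+1}(x/R)>0$. Except with probability
  $Ce^{-cR}$, we get $\delta_{n+1}\ge u_{n+1}(\cdot/R)-2\mu\eps'$ everywhere.
  Iterating this from a small enough $\eps'$ and using \eqref{eq:det} proves the
  lemma.
\end{proof}

We now choose the parameters in Assumption~\ref{ass:shield}:
\[
  b=L=\lceil R\log^2R\rceil,\qquad T=\Big\lceil\frac{5b}{(s-s')R}\Big\rceil,
  \qquad w=\lceil s'TR\rceil+2b+1.
\]
Let $G$ be the set of configurations whose density is at least $a$ at every site
of $B_b$. If $\eta_0\in G$, then with probability tending to $1$ as $R\to\infty$,
uniformly in $\eta_0$,
\begin{equation}\label{eq:dense}
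  \delta_n\ge a\quad\text{on }B_{b/2+snR}\qquad\text{for all }n\le T.
\end{equation}
Indeed, by a union bound, no translate of Lemma~\ref{lem:density} fails at any of
the polynomially many points of $B_{b+TR}\times[0,T]$, with probability tending
to $1$. For $n<m_0$, the first conclusion of the lemma then gives $\delta_n\ge a$
on $B_{b-nR}$, which suffices because $b/R\to\infty$. Every $n\ge m_0$ is a sum of
integers in $[m_0,2m_0)$, so the second conclusion gives $\delta_n\ge a$ on
$B_{b+snR}$.

\subsection{Discrepancies are left behind}

\begin{lemma}\label{lem:discrepancy}
  Let $\eta_0\sim_0\eta_0'$, and drive both processes by the same noise. With
  probability tending to $1$ as $R\to\infty$, uniformly in the initial pair,
  $\eta_T\sim_y\eta_T'$ for all $y\in\{w-L,w,w+L\}$.
\end{lemma}

\begin{proof}
  Let $H_n$ be the event that, at every time $t\le n$, both densities are at least
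  $a$ on $B_{b/2+stR}$ and $\eta_t=\eta'_t$ on $(s'tR,\infty)$. Let $H_{-1}$ be the
  sure event. By \eqref{eq:speeds} there is $\vartheta>0$ such that, for large
  $R$,
  \begin{equation}\label{eq:mgf}
    \mu'\,V^{-1}\sum_{y\in B_R}e^{\vartheta y/R}\le e^{\vartheta s'}.
  \end{equation}
  We show by induction that
  \begin{equation}\label{eq:en}
    e_n(x):=\P\big(\eta_n(x)\ne\eta'_n(x),\,H_{n-1}\big)
    \le\exp\big(-\vartheta(x+b/2-s'nR)/R\big).
  \end{equation}
  This is clear for $n=0$. At time $n+1$, the bound is trivial for $x\le-b/2$, and
  $e_{n+1}(x)=0$ for $x>s'nR+R$. At the remaining sites, both densities are at
  least $a$ at time $n$ on $H_n$. Given $\mathcal F_n$, a discrepancy arises at
  $x$ with probability $|\varphi(\delta_n(x))-\varphi(\delta'_n(x))|$. So
  \eqref{eq:lip} gives
  \[
    e_{n+1}(x)\le\mu'\,V^{-1}\sum_{y\in B_R(x)}e_n(y),
  \]
  and \eqref{eq:mgf} completes the induction.

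  Summing \eqref{eq:en} over $n\le T$ and $x>s'nR$ gives at most
  $CTRe^{-\vartheta b/(2R)}$, which tends to $0$. With \eqref{eq:dense} for both
  processes, this shows that $\P(H_T)\to1$. Our choice of parameters ensures that
  $[w-2b,w+2b]\subset(s'TR,sTR]$. Hence $H_T$ implies the three required relations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barw}]
  Assumption~\ref{ass:flow} is \eqref{eq:barw}. Consider the event
  \eqref{eq:success} for given $\eta_0\sim_{iL}\eta_0'$. Agreement to the right of
  $iL-b+RT$ is automatic. The event therefore depends only on the noise within
  distance $w+2b+2R(T+1)\le CL$ of $iL$, where $C$ does not depend on $R$.
  Lemma~\ref{lem:discrepancy} and \cite{LSS97} give Assumption~\ref{ass:shield}
  for large $R$.

  Now fix such an $R$. A site with a particle within distance $R$ takes each of
  the two states with probability at least
  $\beta=\min_{1\le k\le V}\varphi(k/V)>0$. Suppose that the rightmost particle is
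  at $x_0\in\{-1,0\}$, and put $t_0=b+R+1$. Require, at every time $t\le t_0$, that
  $B_t(x_0)\cap B_{b+R}$ be fully occupied and $(b+R,\infty)$ be empty. This
  prescribes a bounded number of states that are not already forced, so its
  probability is bounded below. Two independent copies that both behave in this
  way satisfy $\eta_{t_0}\sim_0\eta'_{t_0}$. This proves
  Assumption~\ref{ass:tip}.

  It remains to prove the shape statement. Property (S) holds because
  $y\in\eta_0$ implies $B_k(y)\subset\eta_k$ on the event that $U\le\beta$
  throughout $B_k(y)\times[1,k]$. By \eqref{eq:dense}, $\eta_0\in G$ implies with
  high probability that $\theta_y\eta_T\in G$ for $y\in\{-L,0,L\}$. This event
  also depends only on the noise within distance $CL$. Applying \cite{LSS97}
  level by level gives (P) for large $R$, with $(k_*,H_*,T_*)=(b+R,L,T)$.

  By Theorem~\ref{thm:front} and symmetry, the two extreme particles of $\eta_t$
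  are at $\pm vt+o(t)$ on survival. This gives Definition~\ref{def:shape}(a). For
  $|x|\le(1-\eps)vn$, put $t=\max(\lfloor|x|/v\rfloor,\lceil n^{3/4}\rceil)$. One
  of the extreme particles of $\eta_t$ is within $o(n)$ of $x$, uniformly in $x$.
  Lemma~\ref{lem:holes} now gives Definition~\ref{def:shape}(b).
\end{proof}

\section{The shape theorem in all dimensions}\label{sec:shape}

We first check that the BARW is covered by Theorem~\ref{thm:shape}. We then find
a weak form of monotonicity under Assumption~\ref{ass:canc}. It is sufficient
both for a block construction and for a subadditive argument.

\subsection{A hidden monotonicity}

Let $\sigma_S(\zeta)=(-1)^{|\zeta\cap S|}$. Condition \eqref{eq:parity} says that
\begin{equation}\label{eq:fourier}
  1-2\phi=\sum_{S\subset B_R}p(S)\sigma_S\qquad\text{with all }p(S)\ge0.
\end{equation}
The coefficients automatically sum to $1$ when $\phi(\emptyset)=0$.

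\begin{lemma}\label{lem:fourier}
  The BARW satisfies Assumption~\ref{ass:canc} if and only if
  $V(1-e^{-\mu/V})\le2$.
\end{lemma}

\begin{proof}
  Put $\lambda=\mu/V$ and $t=e^{-\lambda}$, so that
  $\phi(\zeta)=\lambda|\zeta|t^{|\zeta|}\le1/e$. Only the signs of the coefficients
  need checking. If $\zeta$ is a uniform subset of $B_R$, then
  $p(S)=\E[(1-2\phi(\zeta))\sigma_S(\zeta)]$. In particular $p(\emptyset)>0$. For
  $|S|=k\ge1$ we have
  $\E[t^{|\zeta|}\sigma_S(\zeta)]=(\frac{1+t}2)^{V-k}(\frac{1-t}2)^k$. Applying
  $-2\lambda t\,\partial_t$ to this identity gives
  \[
    p(S)=2\lambda t\Big(\frac{1+t}2\Big)^{V-k}\Big(\frac{1-t}2\Big)^k\,
    \frac{2k-V(1-t)}{1-t^2}.
  \]
  This is non-negative for all $k\ge1$ exactly when $V(1-t)\le2$.
\end{proof}

Since $V(1-e^{-\mu/V})\le\mu$, Corollary~\ref{cor:barw} follows from
Theorem~\ref{thm:shape}, this lemma and \cite[Theorem~1.3]{BCC24}.

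From now on Assumption~\ref{ass:canc} is in force. We extend $\phi$ to subsets
of $\Z^d$ by restricting them to $B_R$. Let $\chi_1,\chi_2,\dots$ be independent
random sets, independent of $U$, each containing every site independently with
probability $\frac12$. Define
\begin{equation}\label{eq:xi}
  \xi_{n+1}=\big\{x:U(x,n+1)\le2\phi\big((\xi_n\cap\chi_{n+1})-x\big)\big\}.
\end{equation}
Then $\xi$ is a Markov chain, and the thinned sets $\eta_n=\xi_n\cap\chi_{n+1}$
evolve as the original process. To start $\eta$ from a given set, use that set in
place of $\xi_0\cap\chi_1$ in the first step. We have
\begin{equation}\label{eq:sandwich}
  \eta_n\subset\xi_n,\qquad\xi_{n+1}\subset\eta_n+B_R\qquad(n\ge1).
\end{equation}
So $\eta$ and $\xi$ survive together, and it suffices to prove
Theorem~\ref{thm:shape} for $\xi$. We write $\P_A$ for its law when $\xi_0=A$.

Let $\beta$ be the smallest positive value of $2\phi$. Consider the event that
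\begin{equation}\label{eq:luck}
  x\in\chi_t\text{ and }U(x,t)\le\beta\qquad
  \text{for all }x\in B_k(y),\ 1\le t\le k.
\end{equation}
On this event, $y\in\xi_0$ implies $B_k(y)\subset\xi_k$. This proves (S).

For $D\subset\Z^d$, let $\xi^D$ be the chain in which particles outside $D$ are
deleted after each step. For finite $A$ put
$h_A(\xi)=\ind\{\xi\cap A=\emptyset\}$. Let $\mathcal C$ be the set of finite
non-negative linear combinations of the $h_A$. It is closed under products, and
its members are decreasing functions.

The identity \eqref{eq:dual} below is the classical cancellative duality
\cite{Gri79,BDD91}, written in terms of $\xi$. Related thinning relations between
annihilating and coalescing systems appear in \cite{SL97,AS12}.

\begin{lemma}\label{lem:mono}
  Let $D\subset\Z^d$, and let $\xi_0\subset D$ be deterministic.
  \begin{enumerate}
    \item Let $\xi'$ start from a subset of $\xi_0$ and follow the dynamics of
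    $\xi^D$, except that further particles may be deleted at any time by a
    non-anticipating rule. Then $\E F(\xi^D_n)\le\E F(\xi'_n)$ for all
    $F\in\mathcal C$. In particular, $\P_A(\xi_n\cap A'=\emptyset)$ is decreasing in
    $A$.
    \item If $A,A'$ are finite space-time sets, then
    \[
      \P(\xi^D\text{ avoids }A\cup A')\ge
      \P(\xi^D\text{ avoids }A)\,\P(\xi^D\text{ avoids }A').
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $Q$ and $Q_D$ be the transition operators of $\xi$ and $\xi^D$. Put
  $g_A(\zeta)=\prod_{x\in A}(1-2\phi(\zeta-x))$. By \eqref{eq:fourier} and the
  identity $\sigma_S\sigma_{S'}=\sigma_{S\triangle S'}$, we can write
  $g_A=\sum_Sq(A,S)\sigma_S$ with $q(A,S)\ge0$. Also
  $\E\sigma_S(\xi\cap\chi_1)=h_S(\xi)$ for every fixed set $\xi$. Hence
  \begin{equation}\label{eq:dual}
    Qh_A(\xi)=\E\,g_A(\xi\cap\chi_1)=\sum_Sq(A,S)h_S(\xi).
  \end{equation}
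  Since $Q_Dh_A=Qh_{A\cap D}$, the operator $Q_D$ preserves $\mathcal C$. The
  functions $Q_D^{n-t}F$ are therefore decreasing, and
  $(Q_D^{n-t}F)(\xi'_t)$, $0\le t\le n$, is a submartingale. This proves (a).

  Each factor of $g_A$ lies in $[0,1]$, so $g_{A\cup A'}\ge g_Ag_{A'}$. Moreover
  $h_{S\triangle S'}\ge h_Sh_{S'}$. Consequently
  \[
    Q(h_Ah_{A'})\ge\sum_{S,S'}q(A,S)q(A',S')h_{S\triangle S'}\ge Qh_A\cdot Qh_{A'}.
  \]
  By bilinearity, $Q_D(FF')\ge Q_DF\cdot Q_DF'$ for all $F,F'\in\mathcal C$. If a
  space-time set $A$ has time slices $A_t$, then the probability of avoiding it
  from time $t$ on is the function $F_t=h_{A_t}Q_DF_{t+1}\in\mathcal C$. Part (b)
  follows by backward induction on $t$.
\end{proof}

\subsection{Survival implies linear growth}

The next proof adapts the construction of Bezuidenhout and Grimmett \cite{BG90}.
Overlapping parts of that construction could interfere with each other in our
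setting. We avoid this by following one seed at a time, deleting all other
particles, and applying Lemma~\ref{lem:mono}(a) to each target separately.

\begin{proposition}\label{prop:BG}
  If $\xi$ survives with positive probability from some finite set, then it
  satisfies {\rm(P)}.
\end{proposition}

\begin{proof}
  Fix a small $\eps>0$ and put $\eps_1=\eps^{d2^d}$. By L\'evy's zero--one law,
  there are finite sets whose survival probability is arbitrarily close to $1$. By
  Lemma~\ref{lem:mono}(a), we can fix $k$ with
  $\P_{B_k}(\text{extinction})\le\eps_1^2$. A set of at most $r$ particles dies in
  one step with probability at least $2^{-r}$. Hence $|\xi_t|\to\infty$ on
  survival, and $\xi^D$ dies out when $D$ is finite.

  We choose further constants in the following order.
  \begin{itemize}
    \item By (S), choose $m$ such that any $m$ particles produce at time $k$ a
    $k$-seed centred at one of them, with probability at least $1-\eps$.
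    \item Choose $m'$ with $(1-\frac1{2m})^{m'}\le\eps$.
    \item Choose $\ell$ with $(1-\beta_{2k})^\ell\le\eps$, and so large that, for
    $\Lambda=4Rk(\ell+1)$,
    \begin{equation}\label{eq:many}
      \P_{B_k}(|\xi_t|<m')\le2\eps\qquad\text{for all }t\ge\Lambda.
    \end{equation}
    \item Choose $L$ sufficiently large compared with all these constants.
  \end{itemize}
  Write $\xi^L$ for the chain $\xi^{B_L}$ started from $B_k$. Let $T$ be the
  largest $t$ with $\P(\xi^L_t=\emptyset)\le\eps_1$. Then
  $\lfloor(L-k)/R\rfloor\le T<\infty$, since the truncation has no effect up to time
  $(L-k)/R$.

  \textbf{Step 1: reaching the top and the sides.} Let $O=\{0,\dots,L\}^d$. We
  claim that $\xi^L$ meets each of the space-time sets
  \begin{equation}\label{eq:targets}
    O\times\{t\}\quad(t\le T),\qquad\{x\in O:x_1>L-R\}\times[0,T+1]
  \end{equation}
  with probability at least $1-\eps$. The $2^d$ reflections of $O$ cover $B_L$. By
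  symmetry and Lemma~\ref{lem:mono}(b),
  $\P(\xi^L_t\cap O=\emptyset)^{2^d}\le\P(\xi^L_t=\emptyset)\le\eps_1$. This proves
  the claim for the first set.

  Let $N$ be the event that $\xi^L$ stays in $B_{L-R}$ up to time $T+1$. On $N$ it
  agrees with the untruncated chain up to that time. Lemma~\ref{lem:mono}(b) and
  the definition of $T$ give
  \[
    \eps_1\P(N)\le\P(N,\ \xi^L_{T+1}=\emptyset)\le\eps_1^2.
  \]
  The $d2^d$ symmetric images of the second set in \eqref{eq:targets} cover
  $(B_L\setminus B_{L-R})\times[0,T+1]$. So the probability of avoiding that set is
  at most $\P(N)^{1/(d2^d)}\le\eps$.

  \textbf{Step 2: moving a seed.} Let $A$ be one of the sets \eqref{eq:targets},
  with $t\ge\Lambda$ in the first case. Then $A$ cannot be met before time
  $\Lambda$. Let $A^*$ be the set of $(y,s)$ such that
  \[
    2k\le t-s\le2k(\ell+1)\quad\text{and}\quad|x-y|\le R(t-s)
    \qquad\text{for some }(x,t)\in A.
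  \]
  At each time $s\in2k\N_0$ at which $\xi^L$ has a particle $y$ with
  $(y,s)\in A^*$, pick one. Test the event \eqref{eq:luck} for that particle, with
  $2k$ in place of $k$, during the next $2k$ steps. Success fills
  $B_{2k}(y)\cap B_L$, and so creates a $k$-seed in $B_L$ centred within distance
  $k$ of $y$. If $\xi^L$ meets $A$, then at least $\ell$ tests take place. Hence
  some test succeeds with probability at least $1-2\eps$. At the first success,
  delete all particles except the new seed.

  By symmetry we obtain two kinds of moves, each succeeding with probability at
  least $1-2\eps$. Both start from a seed centred at $x$, use only the sites of
  $B_L(x)$, and let us choose signs $e_1,\dots,e_d$. Both end at a stopping time
  with a seed centred at $x'\in B_L(x)$, where $e_j(x_j'-x_j)\ge-\Lambda$ for all
  $j$.
  \begin{itemize}
    \item An \emph{advance} in coordinate $i$ takes time at most $T+1$ and achieves
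    $e_i(x'_i-x_i)\ge L-\Lambda$.
    \item A \emph{wait} of length $t\in[\Lambda,T]$ takes a time in
    $[t-\Lambda,t]$.
  \end{itemize}

  \textbf{Step 3: steering.} Put $H=20L$ and $T'=24dT$. Call $D=B_{H-R}$ a
  \emph{cell}, and call the balls $B_{2L}(He/2)$, $e\in\{-1,1\}^d$, its
  \emph{ports}. The cell is \emph{active} if some port contains at least $m$
  particles. We claim that, starting from an active cell,
  \begin{equation}\label{eq:cell}
    \P\big(\text{every port contains at least $m$ particles of }\xi^D_{T'}\big)
    \ge1-300d2^d\eps.
  \end{equation}

  Fix a target port with centre $z$, and define a deletion rule as follows. First
  produce a seed from the $m$ particles and delete everything else. Its centre is
  within $22L$ of $z$. Then make $23$ advances in each coordinate in turn. In all
  moves, choose the signs pointing towards $z$. Every move then satisfies
  $|x'_j-z_j|\le\max(|x_j-z_j|+\Lambda,L)$ for all $j$, and an advance in coordinate
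  $i$ satisfies $|x'_i-z_i|\le\max(|x_i-z_i|-L+\Lambda,L)$.

  After the advances, at least $\Lambda$ steps remain until time $T'$. As long as
  the remaining time $t$ exceeds $2\Lambda$, make a wait of length
  $\min(T,t-\Lambda)$. After at most $48d+1$ waits, the remaining time lies in
  $[\Lambda,2\Lambda]$. There are at most $72d$ moves in all, so the seed is now
  centred within $L+72d\Lambda$ of $z$. All moves have taken place inside
  $B_{14L}\subset D$. Let the seed evolve without deletions until time $T'$. Its
  descendants stay in the target port, and \eqref{eq:many} applies.

  This rule puts at least $m'$ particles in the port, except with probability
  $147d\eps$. Let $F(\xi)=(1-\frac1{2m})^{|\xi\cap B_{2L}(z)|}$. It is a product of
  functions $(1-\frac1{2m})+\frac1{2m}h_{\{x\}}$, so $F\in\mathcal C$.
  Lemma~\ref{lem:mono}(a) gives $\E F(\xi^D_{T'})\le148d\eps$. Since $F\ge\frac12$
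  when the port has fewer than $m$ particles, \eqref{eq:cell} follows by a union
  bound over the ports.

  \textbf{Step 4: percolation.} The cells of level $j$ are $D+Hz$ with
  $z\in(2\Z+j)^d$. During $[jT',(j+1)T']$, delete all particles outside the cells of
  level $j$. These cells are at mutual distance at least $2R$, so they evolve
  independently given the configuration at time $jT'$. Each of the $2^d$ ports of
  cell $z$ at level $j$ is also a port of a cell $z+e$ at level $j+1$. By
  \eqref{eq:cell}, the active cells dominate an independent oriented site
  percolation with steps $e\in\{-1,1\}^d$ and parameter $1-300d2^d\eps$.

  Declare $(z,j)$ good if the cell $2z$ of level $2j$ and its $2^d$ successors are
  open in this percolation. If that cell is active and $(z,j)$ is good, then the
  cells $2z'$ of level $2j+2$ are active for all $z'\in B_1(z)$. The good events are
  $1$-dependent. For small $\eps$, \cite{LSS97} therefore gives the inequality in
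  (P) for the process with deletions, with $(k_*,H_*,T_*)=(H,2H,2T')$ and $p$ close
  to $1$. By Lemma~\ref{lem:mono}(a), it holds for $\xi$ as well.
\end{proof}

\subsection{Approximate subadditivity}

Assume from now on that survival is possible. By Proposition~\ref{prop:BG}, the
results of Section~\ref{sec:perc} apply to $\xi$. In particular, by (S) and
Lemma~\ref{lem:growth}, it survives with positive probability from every
non-empty finite set.

We apply subadditivity to the distance from a point to the population, with
$\dist(x,\emptyset)=\infty$. The finite range gives
\begin{equation}\label{eq:back}
  \dist(x,\xi_n)\le\dist(x,\xi_{n'})+R(n'-n)\qquad\text{for }n\le n'.
\end{equation}
To make extinction negligible, we start from slowly growing seeds. Put
\[
  k(n)=\big\lceil(\log(n+2))^{1/(d+2)}\big\rceil,\qquad
  \rho_n=\exp\big(-c(\log n)^{d/(d+2)}\big),
\]
with $c$ sufficiently small. Then $\sum_j\rho_{m2^j}<\infty$ for every $m\in\N$. By
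Lemma~\ref{lem:growth}, the chain started from $B_{k(n')}$ dies out with
probability at most $C\rho_n$ whenever $n'\ge n^{3/4}$.

\begin{lemma}\label{lem:reseed}
  Let $n$ be large, $\xi_0\subset B_n$, $n^{3/4}\le t\le n$ and $k\le k(n)$. On
  $\{\xi_t\ne\emptyset\}$, let $y$ be an $\mathcal F_t$-measurable point of $\xi_t$.
  Outside an event of probability $C\rho_n$, either $\xi_t=\emptyset$, or
  $\xi_{t+k}$ contains a $k$-seed centred within $C\sqrt n$ of $y$.
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:alone} with $r=\lceil n^{1/4}\rceil$ at each of the $O(n^d)$
  possible positions of $y$. Except with probability $Cn^de^{-cr}$, there are $r$
  particles within $C\sqrt n$ of $y$. By (S), they fail to produce a seed with
  probability at most $\exp(-r\beta_k/(4k+1)^d)$. Since
  $\beta_{k(n)}=n^{-o(1)}$, both errors are $O(\rho_n)$.
\end{proof}

For $|x|\le2Rn$, let $D(n,x)$ be a random variable with the law of
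$\min(\dist(x,\xi_n),4Rn)$ under $\P_{B_{k(n)}}$. For large $n$, the value $4Rn$ is
taken only when $\xi_n=\emptyset$.

\begin{proposition}\label{prop:subadd}
  Let $n=n_1+n_2$ be large, with $n_i\ge n^{3/4}$. Let $x=x_1+x_2$, with
  $|x_i|\le2Rn_i$. If $D_1,D_2$ are independent copies of $D(n_1,x_1)$ and
  $D(n_2,x_2)$, then
  \[
    \P\big(D(n,x)>s+C\sqrt n\big)\le\P(D_1+D_2>s)+C\rho_n
    \qquad\text{for all }s\ge0.
  \]
\end{proposition}

\begin{proof}
  We may assume that $s+C\sqrt n<4Rn$. The event on the left then says that $\xi_n$
  avoids a ball around $x$. By Lemma~\ref{lem:mono}(a), its probability does not
  decrease if we start from the smaller seed $B_{k(n_1)}$. We do so, and put
  $k=k(n_2)$.

  Except with probability $C\rho_n$, the set $\xi_{n_1}$ is non-empty, its distance
  from $x_1$ equals $D_1$, and $\xi_{n_1+k}$ contains a $k$-seed whose centre $y'$
  satisfies $|y'-x_1|\le D_1+C\sqrt n$. The last property is
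  Lemma~\ref{lem:reseed}, applied to a particle closest to $x_1$. On this event,
  Lemma~\ref{lem:mono}(a) gives, for every real $s'$,
  \[
    \P\big(\dist(y'+x_2,\xi_{n+k})>s'\bigm|\mathcal F_{n_1+k}\big)
    \le\P_{B_k}(\dist(x_2,\xi_{n_2})>s')\le\P(D_2>s')+C\rho_n.
  \]
  Take $s'=s-D_1$. By \eqref{eq:back},
  \[
    \dist(x,\xi_n)\le D_1+C\sqrt n+\dist(y'+x_2,\xi_{n+k})+Rk,
  \]
  and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shape}}

We use the variance argument of Kesten and Hammersley \cite{Ham74}, which was also
used in \cite{BCC26}. Fix $m\in\N$ and $z\in B_{2Rm}$, and put
$Y_j=D(m2^j,z2^j)/(m2^j)\in[0,4R]$. Integrating Proposition~\ref{prop:subadd} with
two equal halves gives, for large $j$,
\[
  \E Y_{j+1}\le\E Y_j+C\rho_{m2^j},\qquad
  \E Y_{j+1}^2\le\E Y_j^2-\tfrac12\Var Y_j+C\rho_{m2^j}.
\]
The errors are summable. Hence $\Gamma(m,z)=m\lim_j\E Y_j$ exists, and
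$\sum_j\Var Y_j<\infty$. By Chebyshev's inequality,
\begin{equation}\label{eq:summable}
  \sum_j\P\big(|Y_j-\Gamma(m,z)/m|>\eps\big)<\infty\qquad\text{for all }\eps>0.
\end{equation}

By Proposition~\ref{prop:subadd}, $\Gamma$ is subadditive in $(m,z)$. By
definition, $\Gamma(2m,2z)=2\Gamma(m,z)$. For integers $1\le i<2^j$, subadditivity
gives
\[
  2^j\Gamma(m,z)\le\Gamma(im,iz)+(2^j-i)\Gamma(m,z)\le2^j\Gamma(m,z),
\]
so $\Gamma(im,iz)=i\Gamma(m,z)$. Thus $\gamma(z/m)=\Gamma(m,z)/m$ is well defined
and convex on rational points. It is $1$-Lipschitz, as distance functions are, and
so extends to a convex function $\gamma:[-2R,2R]^d\to[0,3R]$. Define
\[
  \mathcal S=\{u:\gamma(u)=0\}.
\]
This set is compact and convex. It contains $[-c_0,c_0]^d$ by
Lemma~\ref{lem:growth} with $r=\sqrt n$.

Now start $\xi$ from any non-empty finite set, and put
$f_n(u)=\dist(nu,\xi_n)/n$. Let $u=z/m$, $n=m2^j$ and $\eps\in(0,R)$. For large $n$
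we have $\xi_0\subset B_{k(n)}$, so Lemma~\ref{lem:mono}(a) gives
\[
  \P(f_n(u)<\gamma(u)-\eps)\le\P(Y_j<\gamma(u)-\eps).
\]
For the opposite bound, apply Lemma~\ref{lem:reseed} with
$t=\lceil n^{3/4}\rceil$ and $k=k(n)$. On survival, except with probability
$C\rho_n$, it provides a $k$-seed at time $t+k$ within $Cn^{3/4}$ of the origin.
Apply Lemma~\ref{lem:mono}(a) for the next $n$ steps, and return to time $n$ by
\eqref{eq:back}. For large $n$ this gives
\[
  \P(\text{survival},\ f_n(u)>\gamma(u)+2\eps)\le\P(Y_j>\gamma(u)+\eps)+C\rho_n.
\]
By \eqref{eq:summable} and the Borel--Cantelli lemma, almost surely on survival,
$f_{m2^j}(u)\to\gamma(u)$ for all $m$ and all dyadic rational $u\in[-2R,2R]^d$. The
functions $f_n$ are $1$-Lipschitz, so the convergence is uniform in $u$ along each
sequence $(m2^j)_j$.

Fix $m_1\in\N$. Every large $n$ lies between two numbers $n_-\le n_+$ of the form
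$m2^j$, with $m_1\le m\le2m_1$ and $n_+-n_-\le n/m_1$. By \eqref{eq:back},
\[
  f_{n_-}-C/m_1\le f_n\le f_{n_+}+C/m_1\qquad\text{on }[-2R,2R]^d.
\]
Since $m_1$ is arbitrary, $f_n\to\gamma$ uniformly on this cube, almost surely on
survival.

For large $n$, the set $\xi_n/n$ lies in the cube, and $f_n$ vanishes on it. Hence
$\gamma\to0$ uniformly on $\xi_n/n$. As $0$ is an interior point of the convex set
$\mathcal S$, this gives Definition~\ref{def:shape}(a). Conversely, every
$x\in(1-\eps)n\mathcal S$ is within $o(n)$ of a particle at time
$t=\lfloor(1-\eps)n\rfloor$, uniformly in $x$. Lemma~\ref{lem:holes} gives
Definition~\ref{def:shape}(b). Finally, \eqref{eq:sandwich} transfers both
statements from $\xi$ to $\eta$. \qed

\section{Discussion and outlook}\label{sec:outlook}

One would like to know that the BARW has a limit shape for all $(d,\mu,R)$ for
which it survives. Corollary~\ref{cor:barw} proves this when $\mu\le2$.
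Theorem~\ref{thm:barw} proves it when $d=1$ and $R$ is large enough in terms of
$\mu$. The full statement remains open.

In dimension $d\ge2$, Lemma~\ref{lem:fourier} shows that our range of $\mu$ is
exactly the range in which the BARW is cancellative. For $\mu\le e$, the map
$\varphi$ is still increasing on $[0,1/e]$, which contains its image. This suggests
looking for a version of Lemma~\ref{lem:mono}(a) for $2<\mu\le e$, but we have not
proved one. For $\mu>e$ even this mean-field monotonicity is lost.

In dimension one, Theorem~\ref{thm:shape} gives a speed throughout the survival
region with $\mu\le2$, whereas our central limit theorem for the BARW needs large
$R$. It would be interesting to know whether Assumption~\ref{ass:shield} holds
throughout that region.

\end{document}
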